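\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[letterpaper, margin=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title{Hat chromatic number of embedded graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hat chromatic number $\mu_s(G)$ is the largest number of hat colors for which players placed at the vertices of $G$, each seeing only his neighbors and naming $s$ colors, can make sure that somebody names the color of his own hat. Bosek, Dudek, Farnik, Grytczuk and Mazur proved that $\mu_s(G)\leqslant (s^2+s)(s^2+s+1)$ whenever the girth of $G$ is large enough in terms of its genus. We give a short proof which uses only one averaging argument and Euler's formula. It also gives more: genus $\gamma$ and girth at least $12(\gamma+1)$ imply $\mu_s(G)\leqslant 2s(s+1)$. This is optimal up to a factor of two, and for a single guess it lowers the bound from $6$ to $4$.
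\end{abstract}

\maketitle

\section{Introduction}

Consider the following game, played on a graph $G$ by a team of \emph{Bears} against \emph{Demon}. One Bear lives at each vertex. The Bears agree on a strategy, and Demon, who overhears it, gives each of them a hat in one of $k$ colors. Each Bear then looks at the hats of his neighbors and privately names at most $s$ colors. The team wins if some Bear names the color he is wearing. How many colors can the Bears cope with? The answer is denoted by $\mu_s(G)$, and $\mu(G)=\mu_1(G)$ is the \emph{hat chromatic number}, or hat guessing number, of $G$.

Butler, Hajiaghayi, Kleinberg and Leighton \cite{BHKL} showed that $\mu\leqslant 2$ for trees, and Szczechla \cite{Szcz} showed that $\mu\leqslant 3$ for cycles, with equality if the length is $4$ or a multiple of $3$. The main theorem of Bosek, Dudek, Farnik, Grytczuk and Mazur \cite{BDFGM}, whose terminology we follow, states that a graph of genus $\gamma$, whose girth is large enough in terms of $\gamma$, satisfies
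\begin{equation}\label{eq:old}
\mu_s(G)\leqslant (s^2+s)(s^2+s+1),
\end{equation}
and so $\mu(G)\leqslant 6$. Their proof has three parts. The first is a bound for trees, obtained by a rooted induction on so-called dominant colors. The second is a partition theorem, which trades edges for extra guesses. The third is a quoted decomposition of the graph into a forest and a $2$-independent set \cite{ACKKR}. Later, Knierim, Martinsson and Steiner \cite{KMS} bounded $\mu$ for all strongly degenerate graphs. Their theorem gives $\mu(G)\leqslant 16$ in the present setting.

In this paper we prove \eqref{eq:old} without any of these three parts, and with the smaller bound $2s(s+1)$. We delete one or two vertices at a time, and let their neighbors name the colors that they used to name most often. The game stays the same throughout, so the induction hypothesis is just the theorem itself. The whole proof consists of Lemmas \ref{lem:delete} and \ref{lem:euler} and the few lines after Theorem \ref{th:main}.

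The idea of keeping the most frequent guesses comes from \cite[Proposition 2.1]{KMS}, which is the closest earlier result. There vertices are deleted singly, and each Bear has his own number of guesses, which grows during the induction. With suitably chosen numbers of guesses, that proposition could also replace our Lemma \ref{lem:delete} in a proof of \eqref{eq:old}. Our observation is that such bookkeeping is unnecessary when the deleted set is attached to the rest of the graph by a matching. The deletion of a leaf was already treated by Alon, Ben-Eliezer, Shangguan and Tamo \cite[Theorem 1.8]{ABST} for $s=1$, and for general $s$ it follows from a gluing theorem of Latyshev and Kokhas \cite{LK}. A different way to delete two adjacent vertices of a cycle appears in \cite{CMSK}.

\section{Warm up}

We first show what the Bears can achieve on a star, which has genus zero and no cycles. This serves only to measure the quality of our bound. The strategy is of a standard kind (compare \cite{ABST} and the $k$-stars of \cite{BDFGM}), and we claim no novelty for it.

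\begin{theorem}\label{th:star}
For every $s\geqslant 1$ there is a star $T$ with $\mu_s(T)\geqslant s(s+1)$.
\end{theorem}

\begin{proof}
Split $s(s+1)$ colors into blocks $P_0,\dots,P_s$ of size $s$. Take one leaf for each set $S=\{c_0,\dots,c_s\}$ of $s+1$ colors, and let this leaf name the block $P_i$ when the center wears $c_i$. The center sees all the leaves, so he can list those colors of his own hat for which every leaf would be wrong. This list omits a color from each $S$, so it has at most $s$ elements. He names them, and the Bears win.
\end{proof}

\section{Notation and definitions}

Graphs are finite and simple, and forests have infinite girth. The genus may be orientable or not: we use only that a graph of genus at most $\gamma$ embeds in a closed surface of Euler characteristic at least $2-2\gamma$.

Fix $s\geqslant 1$ and a set $\Gamma$ of $k$ colors. A \emph{coloring} of $G$ is any map $x\colon V(G)\to\Gamma$. A \emph{strategy} for a vertex $v$ assigns to each coloring $x$ a set $F_v(x)\subseteq\Gamma$ of at most $s$ colors, depending only on the colors of the neighbors of $v$. A coloring is \emph{demonic} if $x_v\notin F_v(x)$ for all $v$. \emph{Demon wins on $G$} if a demonic coloring exists for every choice of strategies; on the graph with no vertices she wins trivially. Thus $\mu_s(G)\leqslant K$ means that Demon wins on $G$ for every $k>K$.

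\section{Graphs of bounded density}

\subsection{Deleting vertices}

The next lemma is all we need to know about the game.

\begin{lemma}\label{lem:delete}
Let $V(G)=A\cup B$ be a partition with $B\neq\emptyset$, such that the edges between $A$ and $B$ form a matching. Let $k>s(s+1)|B|$. If Demon wins on $G[A]$, then she wins on $G$.
\end{lemma}

\begin{proof}
Fix strategies on $G$. We turn them into strategies on $G[A]$. A Bear with no neighbor in $B$ keeps his strategy. Suppose that $u\in A$ has a neighbor $v\in B$, which is then unique. Given a coloring $x$ of $A$, write $F_u(x,a)$ for the set named by $u$ when $v$ has color $a$. Call a color \emph{popular} if it lies in $F_u(x,a)$ for more than $sk/(s+1)$ values of $a$. The $k$ sets $F_u(x,a)$ have total size at most $sk$, so at most $s$ colors are popular. The new strategy of $u$ is to name the popular colors; they depend only on the colors of his neighbors in $A$.

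Let $x$ be a demonic coloring of $G[A]$ for the new strategies. If $v\in B$ is matched to $u\in A$, put $L_v=\{a\in\Gamma : x_u\notin F_u(x,a)\}$. If $v\in B$ is unmatched, put $L_v=\Gamma$. Since $x_u$ is not popular for $u$, in both cases
\[
|L_v|\geqslant \frac{k}{s+1}>s|B|.
\]
Extend $x$ by giving each $v\in B$, independently, a uniformly random color from $L_v$. Under the original strategies, every Bear in $A$ is then wrong. The set named by $v\in B$ is independent of his own color, so he is right with probability at most $s/|L_v|<1/|B|$. Hence, with positive probability, every Bear in $B$ is wrong too.
\end{proof}

\subsection{Large girth}

The set $B$ is supplied by a folklore consequence of Euler's formula, which we prove for completeness.

\begin{lemma}\label{lem:euler}
A nonempty graph of genus at most $\gamma$ and girth at least $g=12(\gamma+1)$ has a vertex of degree at most $1$ or two adjacent vertices of degree $2$.
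\end{lemma}

\begin{proof}
Suppose not, and take a component, with $n$ vertices and $m$ edges. Each edge has one end of degree at least $2$ and the other of degree at least $3$, so
\[
n=\sum_{uv\in E}\left(\frac1{\deg u}+\frac1{\deg v}\right)\leqslant\frac{5m}{6}.
\]
Embed the component cellularly in a surface of Euler characteristic at least $2-2\gamma$, and let $f$ be the number of faces. As there are no leaves, every facial walk contains a cycle. Hence $f\leqslant 2m/g$ and $m\geqslant g$. Euler's formula now gives the contradiction
\[
2-2\gamma\leqslant n-m+f\leqslant -\frac m6+\frac{2m}{g}=-2\gamma\cdot\frac mg\leqslant-2\gamma.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:main}
If $G$ has genus at most $\gamma$ and girth at least $12(\gamma+1)$, then $\mu_s(G)\leqslant 2s(s+1)$ for all $s\geqslant1$. In particular, $\mu(G)\leqslant 4$.
\end{theorem}

\begin{proof}
Fix $k>2s(s+1)$. We show that Demon wins by induction on the number of vertices, starting from the graph with none. Let $B$ consist of the one or two vertices given by Lemma \ref{lem:euler}. Each of them has at most one neighbor outside $B$, and since $G$ has no triangles, no outside vertex has two neighbors in $B$. So the edges leaving $B$ form a matching. Demon wins on $G-B$ by induction, and therefore on $G$ by Lemma \ref{lem:delete}.
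\end{proof}

Since $2<s^2+s+1$, Theorem \ref{th:main} implies \eqref{eq:old} for all $s$ and $\gamma$. By Theorem \ref{th:star}, its bound is within a factor of two of the truth.

Lemma \ref{lem:delete} also recovers the theorem on trees from \cite{BDFGM}, as well as the bound $s(s+1)^2$ obtained there for a suitable subdivision of any graph.

\begin{corollary}
Forests satisfy $\mu_s\leqslant s(s+1)$. A graph obtained by subdividing every edge of an arbitrary graph twice satisfies $\mu_s\leqslant 2s(s+1)$.
\end{corollary}

\begin{proof}
In a forest, repeatedly delete a vertex of degree at most $1$. In the subdivision, delete the pairs of new vertices one pair at a time, and then the remaining isolated vertices. Lemma \ref{lem:delete} applies at each step.
\end{proof}

\section{Conjectures}

For a single guess, Theorem \ref{th:main} and the cycles of \cite{Szcz} leave only two candidates for the best constant, namely $3$ and $4$. Cactus graphs without triangles satisfy $\mu\leqslant 3$ by \cite{CMSK}, which points to the smaller one.

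\begin{conjecture}
For every $\gamma$ there is a $g$ such that all graphs of genus at most $\gamma$ and girth at least $g$ satisfy $\mu(G)\leqslant 3$.
\end{conjecture}

\end{document}
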